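\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\map}{\dashrightarrow}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Der}{Der}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumptions}[thm]{Assumptions}
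\numberwithin{equation}{section}

\begin{document}

\title{Fano foliations of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22, 37F75, 32M25}

\begin{abstract}
We prove that every Fano foliation on a complex projective manifold admits a free rational curve that is not tangent to it and satisfies sharp degree bounds in terms of the index. In codimension $1$, we use these curves to determine, for every $d\ge 3$, which foliations on surfaces pull back to Fano foliations whose index is at least the rank minus $d$. We also classify the extremal examples on manifolds other than $\p^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The degree of a codimension $1$ foliation on $\p^n$ counts its tangencies with a general line. Foliations of degree at most $2$ are classified in \cite{Jou79} and \cite{CLN96}, and structure theorems in degree $3$ are proved in \cite{LPT20} and \cite{CLP22}. Araujo and Druel carried this classification problem over to arbitrary projective manifolds, where lines are not available, by working with the canonical class of the foliation.

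\begin{defn}[\cite{AD13}]
A foliation $\sF\subsetneq T_X$ of rank $r_\sF$ on a complex projective manifold is \emph{Fano} if $-K_\sF$ is ample. Its \emph{index} is the largest integer $\iota_\sF$ such that $-K_\sF\sim\iota_\sF L$ for some divisor $L$. We call $d_\sF:=r_\sF-\iota_\sF$ the \emph{degree} of $\sF$. On $\p^n$ this is the usual degree.
\end{defn}

One always has $d_\sF\ge0$, with equality only on $\p^n$ (\cite{ADK08}). In codimension $1$, the Fano foliations of degree $1$ (\emph{del Pezzo}) and degree $2$ (\emph{Mukai}) are classified in \cite{AD14} and \cite{AD17}. The Mukai case rests on a long case analysis from adjunction theory, which would have to be redone for each larger degree. The question behind these classifications is how transcendental a Fano foliation of given degree can be.

\begin{defn}[see {\cite{LPT18}, \cite{AD17}}]\label{def:parts}
Every foliation $\sF$ on $X$ is the pullback, by a dominant map $\varphi:X\map Y$ with connected fibers, of a foliation $\sG$ that is \emph{purely transcendental}: no positive dimensional subvariety through a general point of $Y$ is tangent to $\sG$. The pair $(Y,\sG)$ is unique up to birational equivalence, and is the \emph{transcendental part} of $\sF$. The foliation $\sH\subset\sF$ by the fibers of $\varphi$ is the \emph{algebraic part}. Its rank is denoted by $r^a_\sF$.
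\end{defn}

For a Fano foliation, $r^a_\sF\ge\iota_\sF$ by \cite{AD19}, and the cases where this bound is attained or nearly attained are studied in \cite{AD19} and \cite{Liu22}. In this paper we constrain the transcendental part for all values of the index at once. The constraint comes from rational curves that play the role of lines. In the following statement, which holds in any codimension, $N_\sF:=K_\sF-K_X$ is the normal class.

\begin{thm}\label{thm:curves}
Let $\sF$ be a Fano foliation on an $n$-dimensional complex projective manifold $X$, with algebraic part $\sH$, and write $-K_\sF\sim\iota_\sF L$. There is a free rational curve $\ell$ on $X$, not tangent to $\sF$, with the following properties.
\begin{enumerate}
\item $(K_\sF-K_\sH)\cdot\ell\le r^a_\sF-\iota_\sF$.
\item $N_\sF\cdot\ell\le n+1-\iota_\sF$.
\item If $X\not\cong\p^n$, then $N_\sF\cdot\ell\le n-\iota_\sF$. If equality holds, then $(X,L)$ is either a smooth quadric with its hyperplane class, or a scroll $(\p_C(\sE),\sO(1))$ over a smooth curve $C$.
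\end{enumerate}
\end{thm}

Both (1) and (2) are equalities for lines when $\sF$ is a linear pullback to $\p^n$ of a purely transcendental foliation. The left hand side of (1) is nonnegative and bounds the degree of $K_\sG$ on the image of $\ell$ (Lemma~\ref{lem:KG}). So (1) refines the inequality $r^a_\sF\ge\iota_\sF$.

When $\rho(X)=1$, a general minimal rational curve is never tangent to $\sF$ (\cite[Proposition 2]{Hwa98}), and this is how such bounds are obtained in \cite{AD17}. For higher Picard number, all free curves of anticanonical degree at most $n+1$ may be tangent to $\sF$. Our curve $\ell$ can have large degree, and it is built from a short curve that need not be free.

In codimension $1$, the natural birational invariant attached to such curves is the following.

\begin{defn}\label{def:delta}
Let $\sG$ be a codimension $1$ foliation on $Y$. Consider the dominant rational maps $e:T\times\p^1\map Y$, with $T$ a smooth variety, such that a general curve $\{t\}\times\p^1$ is not tangent to $e^{-1}\sG$. The \emph{tangency number} $\delta(\sG)$ is the least possible number of tangencies of $e^{-1}\sG$ with a general curve $\{t\}\times\p^1$. If no such map exists, we set $\delta(\sG)=\infty$.
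\end{defn}

For a foliation on a surface, $\delta(\sG)\le k$ means that, on some generically finite cover, $\sG$ becomes an equation of Abel type
\[
\frac{dz}{dx}=\frac{a_0+a_1z+\cdots+a_{k+2}z^{k+2}}{b_0+b_1z+\cdots+b_kz^k},
\]
whose coefficients are algebraic functions of $x$. The case $k=0$ is that of Riccati equations.

\begin{thm}\label{thm:structure}
Let $\sF$ be a codimension $1$ Fano foliation of degree $d\ge1$ on a complex projective manifold $X$. Then $\delta(\sF)\le d-1$. Suppose that equality holds, $d\ge2$ and $X\not\cong\p^n$. Then there exist
\begin{itemize}
\item a smooth projective curve $C$, an ample vector bundle $\sE$ on $C$, and a subbundle $\sK\subset\sE$ of rank $2$;
\item a foliation $\sG$ on the surface $\p_C(\sK)$, having $d-1$ tangencies with a general fiber of the ruling;
\end{itemize}
such that $X\cong\p_C(\sE)$ and $\sF$ is the pullback of $\sG$ by the linear projection $\p_C(\sE)\map\p_C(\sK)$.
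\end{thm}

For foliations on surfaces the bound on $\delta$ is the only obstruction, apart from Riccati equations in degree at most $2$.

\begin{thm}\label{thm:exact}
Let $\sG$ be a codimension $1$ foliation on an $m$-dimensional complex projective manifold, and assume that $\sG$ is not algebraically integrable. Let $d(\sG)$ be the least degree of a Fano foliation, on any projective manifold, that is a pullback of $\sG$ by a dominant rational map. Set $d(\sG)=\infty$ if there is none.
\begin{enumerate}
\item If $1\le\delta(\sG)\le\infty$, then $\delta(\sG)+1\le d(\sG)\le\delta(\sG)+m-1$. In particular, if $m=2$, then
\[
d(\sG)=\delta(\sG)+1.
\]
\item If $\delta(\sG)=0$, then $d(\sG)\le m+1$.
\end{enumerate}
Thus, when $m=2$ and $d\ge3$, the foliation $\sG$ has a Fano pullback of degree at most $d$ if and only if $\delta(\sG)\le d-1$.
\end{thm}

Every degree brings new foliations (Example~\ref{ex:plane}). Surfaces are expected to be the essential case: Cerveau and Lins Neto conjectured that a codimension $1$ foliation is either transversely projective or a pullback from a surface (see \cite{CLNLPT07}). Combining Theorem~\ref{thm:curves}(1) with the method of Loray, Pereira and Touzet \cite{LPT20}, we obtain the following.

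\begin{thm}\label{thm:projective}
Let $\sF$ be a codimension $1$ Fano foliation of degree $d$ on a complex projective manifold. Then either $\sF$ is transversely projective, or its transcendental part has rank at most $d/2$.
\end{thm}

In particular, the conjecture holds on every manifold in the first case beyond Mukai foliations.

\begin{cor}\label{cor:three}
Let $\sF$ be a codimension $1$ Fano foliation of index at least $n-4$ on an $n$-dimensional complex projective manifold. Then $\sF$ is either transversely projective, or the pullback of a foliation $\sG$ on a surface, not algebraically integrable, with $\delta(\sG)\le2$. Conversely, every such $\sG$ has a Fano pullback of degree at most $3$.
\end{cor}

\begin{rem}
We do not obtain a list of all pairs $(X,\sF)$ of degree $d\ge3$. Our biregular classification covers only the extremal case of Theorem~\ref{thm:structure} with $X\not\cong\p^n$. We also do not determine $d(\sG)$ exactly when $m\ge3$, nor describe the transcendental parts of rank between $2$ and $d/2$.
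\end{rem}

Section~\ref{sec:prelim} collects the facts that we use about foliations and rational curves. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}. The proof adapts the use of minimal horizontal curves and combs in \cite{KMM92} to a quotient that need not be almost holomorphic. Section~\ref{sec:codim1} contains the proofs of the results in codimension $1$.

\medskip
\noindent{\bf Notation and conventions.}
The ground field is $\C$. The projective bundle $\p_T(\sE)$ parametrizes rank $1$ quotients of $\sE$. A property holds for a \emph{very general} point if it holds outside a countable union of proper closed subsets. For a divisor $D$ and a morphism $f:\p^1\to X$, we write $D\cdot f:=\deg f^*D$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations}

A foliation on a manifold $X$ is a saturated involutive subsheaf $\sF\subsetneq T_X$, possibly zero. We have $K_\sF=-c_1(\sF)$ and $N_\sF=c_1(T_X/\sF)$. The locus $\Sing(\sF)$ where $T_X/\sF$ is not locally free has codimension at least $2$. In codimension $1$, the foliation is the kernel of a form $\omega\in H^0(X,\Omega^1_X(N_\sF))$ whose zero set is $\Sing(\sF)$. If the general fibers of a dominant map are connected and tangent to $\sF$, then $\sF$ is a pullback by this map (\cite[Lemma 6.7]{AD13}).

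\begin{say}[Bott's theorems]\label{bott}
Off $\Sing(\sF)$, the bundle $T_X/\sF$ has a flat connection along $\sF$. We use two standard consequences.
\begin{enumerate}
\item If a complete curve $C$ is tangent to $\sF$ and avoids $\Sing(\sF)$, then $N_\sF\cdot C=0$.
\item If $\sF$ has codimension $1$ and a complete surface $\Sigma$ avoids $\Sing(\sF)$, then $N_\sF^2\cdot\Sigma=0$.
\end{enumerate}
\end{say}

\begin{thm}[{\cite[Theorem 1.4]{AD14}}]\label{thm:AD}
If $\sF$ is a Fano foliation on a projective manifold, then $-N_\sF$ is not pseudo-effective.
\end{thm}

\begin{say}[Transverse projective structures]\label{transverse}
A codimension $1$ foliation is \emph{transversely projective} if there are rational $1$-forms $\omega_0,\omega_1,\omega_2$ such that $\omega_0$ defines the foliation and
\[
d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2.
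\]
Examples are the algebraically integrable foliations, and the Riccati foliations, which are given on $T\times\p^1$ by forms $dx+\eta_0+x\eta_1+x^2\eta_2$ with the $\eta_i$ rational $1$-forms on $T$. A foliation is transversely projective if and only if its pullback by a dominant rational map is (\cite[Theorem 1.4]{CLNLPT07}).
\end{say}

\subsection{Rational curves}

Let $X$ be a projective manifold of dimension $n$. A morphism $f:\p^1\to X$ is \emph{free} if $f^*T_X$ is nef, and \emph{very free} if $f^*T_X$ is ample. A \emph{free family} is an irreducible component of the open subscheme of free morphisms in $\Mor(\p^1,X)$. We count the constant maps as a free family. For an irreducible subset $M\subset\Mor(\p^1,X)$, we set
\[
\Gamma_M:=\overline{\{(f(0),f(\infty))\ :\ f\in M\}}\subset X\times X .
\]

\begin{say}[Free curves, {\cite[II.3]{Kol96}}]\label{free}
A free family $V$ is smooth, and so is its evaluation map at any point of $\p^1$. A general member $h$ of $V$ avoids any given closed subset of codimension at least $2$. If $h^*T_X$ has exactly $b$ summands of positive degree, then $\dim\Gamma_V=n+b$. There are countably many proper closed subsets $X_i\subset X$ such that every non-free rational curve lies in one of them. We set $X^{\rm nf}:=\bigcup X_i$.
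\end{say}

\begin{say}[Smoothing, {\cite[II.7.6, II.7.9]{Kol96}}]\label{smoothing}
The union of two free curves that meet deforms to a free curve. Let $f:\p^1\to X$ be any morphism, and attach $m$ free curves to it at distinct points of $\p^1$. If $m$ exceeds a bound depending only on $f$, then the union of $f$ with some nonempty subset of these curves deforms to a morphism from $\p^1$.
\end{say}

\begin{say}[The very free locus, {\cite[IV.3.9]{Kol96}}]\label{veryfree}
Let $P$ be a smooth quasi-projective variety, and let $P^0\subset P$ be the union of its very free curves. If the image of a morphism $\p^1\to P$ meets $P^0$, then it is contained in $P^0$.
\end{say}

\begin{say}[Bend and break, {\cite[Proposition 3.2]{Deb01}}]\label{bb}
Let $f:\p^1\to X$ be birational onto its image, with $f(0)\ne f(\infty)$. Suppose that the deformations of $f$ fixing $f(0)$ and $f(\infty)$ form a space of dimension at least $2$ at $f$. Then $f(\p^1)$ is numerically equivalent to a connected effective cycle of rational curves that passes through $f(0)$ and is reducible or non-reduced.
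\end{say}

\begin{say}[Two characterizations]\label{characterizations}
If $X$ has a dominating family of rational curves of anticanonical degree $n+1$ whose members through a general point form a proper family, then $X\cong\p^n$ (\cite{CMSB02}). If $n\ge2$, $L$ is ample and $K_X+(n-1)L$ is not nef, then $X\cong\p^n$, or $(X,L)$ is a quadric with its hyperplane class, or $(X,L)$ is a scroll over a curve (\cite[Section 7.2]{BS95}).
\end{say}

\section{Free curves not tangent to a Fano foliation}\label{sec:curves}

\begin{assumptions}
Throughout this section, $X$, $\sF$, $\sH$ and $L$ are as in Theorem~\ref{thm:curves}, and $\varphi:X\map Y$ and $\sG$ are as in Definition~\ref{def:parts}, with $Y$ smooth and projective. We write $\iota:=\iota_\sF$ and $a:=r^a_\sF$. A free family is \emph{vertical} if its general member is contracted by $\varphi$.
\end{assumptions}

Let $A$ be the class of a linear system without fixed components that defines $\varphi$. A general member of a free family avoids its base locus. So the family is vertical if and only if its members have degree $0$ on $A$. A general member of a vertical family is tangent to $\sH\subset\sF$, and avoids the singular sets of both foliations. By \ref{bott}(1),
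\begin{equation}\label{eq:vertical}
N_\sF\cdot h=N_\sH\cdot h=0\quad\text{for every member $h$ of a vertical family.}
\end{equation}
A general member of a non-vertical free family is not tangent to $\sF$, because $\sG$ is purely transcendental.

\subsection{The quotient by vertical curves}

\begin{lemma}\label{lem:exists}
Some free family on $X$ is not vertical.
\end{lemma}

\begin{proof}
Let $\pi:X\map R$ be the maximal rationally connected fibration (\cite[IV.5]{Kol96}), and let $F$ be a general fiber. It is a rationally connected projective manifold with trivial normal bundle, so very free curves in $F$ are free in $X$. Suppose that all free families are vertical. Then $\varphi$ factors through $\pi$. Hence $\sF$ is the pullback of a foliation on $R$, and $N_\sF|_F\sim0$.

Choose $\Delta\sim_{\mathbb Q}-K_\sF$ with $(X,\Delta)$ klt. By Theorem~\ref{thm:AD}, $K_X+\Delta\sim_{\mathbb Q}-N_\sF$ is not pseudo-effective. By \cite{BCHM10}, a minimal model program for this pair gives a birational contraction $X\map X'$ onto a Mori fiber space. Let $F'$ be a very general fiber of the latter. A general complete intersection curve $\gamma\subset F'$ lies in the open set over which $X\map X'$ is an isomorphism. Viewing it in $X$, we get $N_\sF\cdot\gamma>0$. But $F'$ is rationally connected by \cite{Zha06}, so its strict transform lies in a general fiber of $\pi$. This contradicts $N_\sF|_F\sim0$.
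\end{proof}

\begin{lemma}\label{lem:quotient}
The map $\varphi$ factors through a dominant map $\psi:X\map Z$ onto a projective variety with the following properties.
\begin{enumerate}
\item A free family is vertical if and only if its general member is contracted by $\psi$.
\item For a general member $h$ of some vertical family, $h^*T_X$ has exactly $n-\dim Z$ summands of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
For a free family $V$, the variety $\Gamma_V$ is irreducible, symmetric, and contains the diagonal. Let $V$ and $V'$ be vertical families, and let $h\in V$ and $h'\in V'$ satisfy $h(\infty)=h'(0)$. By \ref{smoothing}, their union deforms to a member of a free family $V''$. This family is vertical, since its $A$-degree is zero. Every pair of points of $h(\p^1)\cup h'(\p^1)$ lies in $\Gamma_{V''}$.

Each component of the space of such pairs $(h,h')$ dominates both $V$ and $V'$, because the evaluation maps are smooth. There are only countably many free families, so we may choose $V''$ with $\Gamma_{V''}\supset\Gamma_V\cup\Gamma_{V'}$. Therefore, if $V$ is a vertical family with $\Gamma:=\Gamma_V$ of maximal dimension, then $\Gamma\supset\Gamma_{V'}$ for every vertical family $V'$.

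For $x\in X$, let $\Gamma_x\subset X$ be the fiber of $\Gamma$ over $x$. If $(x,y)\in\Gamma$ is general, then $x$ and $y$ are joined by a member of $V$. Likewise, $y$ is joined by members of $V$ to the points of a dense subset of $\Gamma_y$. The first paragraph now gives $\Gamma_y\subset\Gamma_x$, and equality holds by symmetry.

Let $\psi$ be the rational map $x\mapsto[\Gamma_x]$ to the Hilbert scheme of $X$, and let $Z$ be the closure of its image. Then $\psi(x)=\psi(y)$ for all $(x,y)\in\Gamma$ at which both sides are defined. Since $y\in\Gamma_y$, the closures of the general fibers of $\psi$ are the sets $\Gamma_x$. The map $\varphi$ is constant on these sets, so it factors through $\psi$, and (1) follows. Finally, $\dim\Gamma=2n-\dim Z$, which gives (2) by \ref{free}.
\end{proof}

Let $B$ be the class of a linear system without fixed components that defines $\psi$, and regard $\psi$ as a morphism on the complement of its base locus. Choose a smooth dense open subset $Z^\circ\subset Z$ such that $X^\circ:=\psi^{-1}(Z^\circ)\to Z^\circ$ and $Z^\circ\to Y$ are smooth morphisms. The fibers $X^\circ_z$ need not be complete.

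A \emph{tooth} is a very free morphism $h:\p^1\to X^\circ_z$, for some $z\in Z^\circ$. When these fibers are finite, the teeth are the constant maps to $X^\circ$. A tooth is free in $X$ and has $B\cdot h=0$, so it belongs to a vertical family.

Teeth exist. Indeed, for $h$ as in Lemma~\ref{lem:quotient}(2), the positive summands of $h^*T_X$ map to zero in the trivial bundle $(\psi\circ h)^*T_{Z^\circ}$. By rank, they add up to $h^*T_{X^\circ/Z^\circ}$. Teeth form an open subset of $\Mor(\p^1,X)$, so by \ref{free} the union of their images is a dense open subset $U\subset X^\circ$.

By removing countably many proper closed subsets from $Z^\circ$, we get a subset $Z^*$ with the following two properties.
\begin{enumerate}
\item[(i)] Let $M$ be an irreducible component of $\Mor(\p^1,X)$, and let $U_M$ be the set of points of $U$ lying on members of $M$. If $\psi(U_M)$ meets $Z^*$, then it is dense in $Z$.
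\item[(ii)] For $z\in Z^*$, no component of $X^\circ_z$ is contained in $X^{\rm nf}$.
\end{enumerate}
Set $U^*:=U\cap\psi^{-1}(Z^*)$.

\subsection{Minimal admissible curves}

We call a rational curve $C\subset X$ \emph{admissible} if it meets $U^*$ and $B\cdot C>0$. Such a curve need not be free. It may even be contracted by $\psi$, provided that it meets the base locus. Admissible curves exist by Lemma~\ref{lem:exists}.

Choose an admissible curve of least $L$-degree. Let $M$ be an irreducible component of $\Mor(\p^1,X)$, with its reduced structure, that contains the normalization of this curve. It is invariant under the automorphisms of $\p^1$. Let $f\in M$ be very general. By (i), $f(0)$ and $f(\infty)$ lie in $U^*$, and they are distinct. The image of $f$ is admissible, so $f$ is birational onto it by minimality.

\begin{lemma}\label{lem:unsplit}
No connected, reducible or non-reduced, effective cycle of rational curves that meets $U^*$ is numerically equivalent to $f$. Consequently,
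\begin{equation}\label{eq:dim}
-K_X\cdot f+n-1\le\dim\Gamma_M .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a cycle meets $U_z:=U\cap X^\circ_z$, with $z\in Z^*$. Let $C'$ be a component that meets $U_z$. It is not contained in the base locus of $\psi$, so $B\cdot C'\ge0$. Since $L\cdot C'<L\cdot f$, it is not admissible, and thus $B\cdot C'=0$. Therefore $C'$ avoids the base locus and lies in $X^\circ_z$. By \ref{veryfree}, it lies in $U_z$. As the cycle is connected, the same holds for all of its components. This contradicts $B\cdot f>0$.

By \ref{bb}, the general fiber of $M\to\Gamma_M$ has dimension at most $1$. Since $\dim M\ge-K_X\cdot f+n$, we obtain \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:comb}
There is a non-vertical free family whose members $\ell$ satisfy $N_\sF\cdot\ell=N_\sF\cdot f$ and $N_\sH\cdot\ell=N_\sH\cdot f$.
\end{lemma}

\begin{proof}
If $\psi$ is generically finite, then $f(0)\notin X^{\rm nf}$ by (ii). So $f$ is free, and we take $\ell=f$.

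Otherwise, note that $f(t)\in U^*$ for all but countably many $t\in\p^1$. Through each such point $f(t)$ there is a tooth. Its deformations through $f(t)$ cover a dense subset of a component of the fiber of $\psi$. So, by (ii), we may choose a tooth through $f(t)$ that contains a point outside $X^{\rm nf}$.

Attach sufficiently many such teeth to $f$. By \ref{smoothing}, the union of $f$ with some of them, at least one, deforms to morphisms $\ell:\p^1\to X$. The total space of this deformation is irreducible, and its image contains a point outside $X^{\rm nf}$. Hence a very general $\ell$ lies in none of the sets $X_i$, and is therefore free. Teeth have degree zero on $B$, and on $N_\sF$ and $N_\sH$ by \eqref{eq:vertical}. This gives the two equalities. It also gives $B\cdot\ell>0$, so the family of $\ell$ is not vertical by Lemma~\ref{lem:quotient}(1).
\end{proof}

From now on, $\ell$ denotes a very general member of this family.

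\begin{lemma}\label{lem:KH}
We have $-K_\sH\cdot f\le a$.
\end{lemma}

\begin{proof}
Set $q:=\dim Y=n-a$, and let $\Gamma'\subset Y\times Y$ be the closure of the image of $\Gamma_M\cap(X^\circ\times X^\circ)$. Since $\varphi$ is smooth of relative dimension $a$ on $X^\circ$, we have $\dim\Gamma_M\le\dim\Gamma'+2a$. By \eqref{eq:dim},
\[
-K_X\cdot f\le a+(\dim\Gamma'-q+1).
\]
As $K_\sH=K_X+N_\sH$, it suffices to prove that
\begin{equation}\label{eq:NH}
\dim\Gamma'-q+1\le N_\sH\cdot f .
\end{equation}

Suppose first that $\varphi\circ f$ is constant, so that $\dim\Gamma'=q$. The bundle $\ell^*(T_X/\sH)$ is nef and receives a nonzero map from $T_{\p^1}$. Hence $N_\sH\cdot f=N_\sH\cdot\ell\ge2$, and \eqref{eq:NH} holds.

Suppose now that $\varphi\circ f$ is not constant. Let $\sQ$ be the quotient of $f^*(T_X/\sH)$ by its torsion. It is a vector bundle of rank $q$, which agrees with $(\varphi\circ f)^*T_Y$ over $f^{-1}(X^\circ)$. The natural map $\wedge^qT_X\to\sO_X(N_\sH)$ induces a nonzero map $\det\sQ\to f^*\sO_X(N_\sH)$. Thus $\deg\sQ\le N_\sH\cdot f$.

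The differential of $M\map Y\times Y$ at $f$ factors as
\[
T_fM\subset H^0(\p^1,f^*T_X)\to H^0(\p^1,\sQ)\to\sQ_0\oplus\sQ_\infty .
\]
By (i), its first component is surjective, so $\sQ$ is nef. If $b$ is the number of positive summands of $\sQ$, then the last map has rank $q+b$, and so $\dim\Gamma'\le q+b$. The map $T_{\p^1}\to\sQ$ is nonzero, so some summand has degree at least $2$. Hence $b+1\le\deg\sQ$, which proves \eqref{eq:NH}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}

The curve $\ell$ is free and not tangent to $\sF$. Since $K_\sF-K_\sH=N_\sF-N_\sH$, Lemmas~\ref{lem:comb} and~\ref{lem:KH} give
\[
(K_\sF-K_\sH)\cdot\ell=(K_\sF-K_\sH)\cdot f\le a-\iota\,L\cdot f\le a-\iota .
\]
This is (1). By \eqref{eq:dim}, we have $-K_X\cdot f\le n+1$. So (2) follows from
\[
N_\sF\cdot\ell=N_\sF\cdot f=-K_X\cdot f-\iota\,L\cdot f .
\]

If $-K_X\cdot f=n+1$, then $\Gamma_M=X\times X$ by \eqref{eq:dim}, and $M$ is dominating. By Lemma~\ref{lem:unsplit}, the reducible or non-reduced limits of its members sweep out a proper closed subset of $X$. Hence $X\cong\p^n$ by \ref{characterizations}.

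So, if $X\not\cong\p^n$, then $N_\sF\cdot\ell\le n-\iota$. Equality forces $-K_X\cdot f=n$ and $L\cdot f=1$. In that case $K_X+(n-1)L$ is not nef, and (3) follows from \ref{characterizations}. \qed

\medskip

To transfer inequality (1) to $Y$, we choose a suitable birational model.

\begin{lemma}\label{lem:KG}
The smooth projective model $Y$ can be chosen so that $g:=\varphi\circ\ell$ is a nonconstant free morphism with $0\le K_\sG\cdot g\le(K_\sF-K_\sH)\cdot\ell$.
\end{lemma}

\begin{proof}
By flattening $\varphi$, we may assume that no prime divisor of $X$ is mapped into a subset of codimension at least $2$ of $Y$. Then $\ell$ avoids $\varphi^{-1}(\Sing(\sG))$, as well as the base locus of $\varphi$ and the singular sets of $\sF$ and $\sH$. The differential of $\varphi$ induces a map of vector bundles $\ell^*(\sF/\sH)\to g^*\sG$ that is generically an isomorphism. Comparing degrees gives the upper bound. The curve $g$ passes through a very general point of $Y$, so it is free. The lower bound holds because the canonical class of a purely transcendental foliation is pseudo-effective (\cite{CP19}).
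\end{proof}

\section{Codimension $1$ Fano foliations}\label{sec:codim1}

\subsection{The tangency number}

Let $\sG$ be a codimension $1$ foliation on $T\times\p^1$, and let $F=\{t\}\times\p^1$ be a general fiber. If $F$ is not tangent to $\sG$, then the number of tangencies is $N_\sG\cdot F-2=K_\sG\cdot F$.

It is immediate from Definition~\ref{def:delta} that $\delta$ is a birational invariant, and that $\delta(\sG)\le\delta(\sF)$ when $\sF$ is the pullback of $\sG$ by a dominant map. Equality holds if this map is birational to the projection of a product.

\begin{lemma}\label{lem:marked}
Let $\sF$ be a codimension $1$ foliation on a projective manifold $X$. Let $e:T\times\p^1\to X$ be a dominant family of rational curves whose general member $\ell$ is not tangent to $\sF$. Then $\delta(\sF)\le N_\sF\cdot\ell-2$. If moreover $e(T\times\{0\})\subset\Sing(\sF)$, then $\delta(\sF)\le N_\sF\cdot\ell-3$.
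\end{lemma}

\begin{proof}
We may assume that $T$ is smooth. If $\omega$ defines $\sF$, then $N_{e^{-1}\sF}=e^*N_\sF-D$, where $D$ is the divisor of zeros of $e^*\omega$. In the second case, $D$ contains $T\times\{0\}$.
\end{proof}

\begin{lemma}\label{lem:Pn}
Let $\sF$ be a codimension $1$ foliation on $\p^n$ with $\deg N_\sF=d+2\ge3$. Then $\delta(\sF)\le d-1$.
\end{lemma}

\begin{proof}
The hypothesis forces $n\ge2$, so $\sF$ has a singular point $x$ by \ref{bott}(2). If a general line through $x$ is not tangent to $\sF$, we apply Lemma~\ref{lem:marked}. Otherwise $\sF$ is the pullback, by the projection from $x$, of a foliation of the same degree on $\p^{n-1}$. This foliation has the same tangency number, and we conclude by induction on $n$.
\end{proof}

\begin{exmp}\label{ex:plane}
Let $\sG$ be a foliation of degree $d\ge2$ on $\p^2$ with reduced singularities, for instance a very general one. For a generically finite morphism $e$ from a smooth surface to $\p^2$, the divisor $K_{e^{-1}\sG}-e^*K_\sG$ is effective (see \cite{Bru15}). As explained in Section~\ref{sec:construction}, the tangency number of $\sG$ is computed by a family over a curve. Since $\deg K_\sG=d-1$, it follows that $\delta(\sG)=d-1$. By Theorem~\ref{thm:structure}, no manifold carries a Fano pullback of $\sG$ of degree less than $d$.
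\end{exmp}

\subsection{Proof of Theorem~\ref{thm:structure}}

If $X\cong\p^n$, we apply Lemma~\ref{lem:Pn}. Otherwise, since $n-\iota_\sF=d+1$, Theorem~\ref{thm:curves}(3) and Lemma~\ref{lem:marked} give $\delta(\sF)\le d-1$.

Assume now that $X\not\cong\p^n$, $d\ge2$ and $\delta(\sF)=d-1$. Then $n\ge d+2\ge4$. By Theorem~\ref{thm:curves}(3), $(X,L)$ is a quadric or a scroll over a curve. In the latter case, by a line we mean a line in a fiber. In both cases $N_\sF$ has degree $d+1$ on lines. So Lemma~\ref{lem:marked} yields the following.
\begin{itemize}
\item[$(*)$] In any dominant irreducible family of lines meeting $\Sing(\sF)$, the general member is tangent to $\sF$.
\end{itemize}

\medskip
\noindent{\bf Step 1:} We show that $X$ is not a quadric.

Suppose that $X$ is the variety of isotropic lines in a quadratic space $V$ of dimension $n+2$. By \ref{bott}(2), $\Sing(\sF)$ has an irreducible component $S$ of dimension $n-2$. Let $W\subset V$ be its linear span, so that $\dim W\ge n-1$. Let $x\in X$ be general.

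We claim that $S\cap x^\perp$ spans $W\cap x^\perp$. By Kleiman's transversality theorem, the hyperplane $x^\perp$ pulls back to a reduced divisor on a resolution $\tilde S$ of $S$. If a linear form $\lambda$ vanishes on $S\cap x^\perp$, then $\lambda/\langle x,\cdot\rangle$ is regular on $\tilde S$, hence constant. So $\lambda$ vanishes on $W\cap x^\perp$, as claimed.

The hyperplane $\sF_x\subset T_xX$ corresponds to an $n$-dimensional subspace of $x^\perp$ containing $x$. By $(*)$, this subspace contains $S\cap x^\perp$, and hence $W\cap x^\perp$. It follows first that $W\ne V$, then that $x\not\subset W$, and finally that $\dim W\le n$. It also follows that the fibers of the projection from $W$ are tangent to $\sF$.

If $\dim W=n$, then $\sF$ is a pencil of hyperplane sections. Its normal class has degree at most $2$ on lines, which contradicts $d\ge2$. If $\dim W=n-1$, then $S$ is a linear space of codimension $2$ in $X$, so $n=4$. The projection $X\setminus S\to\p^2$ is then a vector bundle of rank $2$, and $\sF$ is the pullback of a foliation on $\p^2$ with normal class of degree $d+1$. Lemma~\ref{lem:Pn} gives $\delta(\sF)\le d-2$, again a contradiction.

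\medskip
\noindent{\bf Step 2:} We describe $\sF$ when $(X,L)=(\p_C(\sE),\sO(1))$.

The bundle $\sE$ is ample because $L$ is. Let $F\cong\p^{n-1}$ be a general fiber. Since $N_\sF|_F$ is not trivial, $\sF\ne T_{X/C}$. So the form defining $\sF$ restricts to a nonzero form $\omega_F$ on $F$, which we view as a homogeneous $1$-form on $\C^n$.

By \ref{bott}(2), every plane in a fiber meets $\Sing(\sF)$. Hence some component $S$ of $\Sing(\sF)$ dominates $C$ and meets $F$ in codimension $2$. By $(*)$, the lines through any point $s\in S\cap F$ are tangent to $\sF$. This means that the contraction of $\omega_F$ with the constant vector field $s$ is zero. These vectors $s$ span a subspace of codimension at most $2$ in $\C^n$. So, in suitable coordinates, $\omega_F=u_0\,dx_0+u_1\,dx_1$ with $x_0u_0+x_1u_1=0$. In other words, $\sF$ cuts out a pencil of hyperplanes on $F$.

These pencils define a subbundle $\sK\subset\sE$ of rank $2$. The fibers of $X\map\p_C(\sK)$ are tangent to $\sF$, so $\sF$ is the pullback of a foliation $\sG$ on $\p_C(\sK)$. The projection is a smooth morphism outside a subset of codimension $2$. Therefore $N_\sG$ has degree $d+1$ on the fibers of the ruling, and $\sG$ has $d-1$ tangencies with a general one. \qed

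\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:construction}

The following construction works in any codimension. It extends the examples of Mukai foliations on projective bundles over curves given in \cite{AD17}.

\begin{prop}\label{prop:construction}
Let $T$ be a projective manifold, and let $\sG$ be a foliation of rank $t$ on $T\times\p^1$. Suppose that $K_\sG$ has degree $k\ge1$ on the fibers over $T$. Then, for every $j>k$, there are a $\p^{j+1}$-bundle $X\to T$ and a relative linear projection $X\map T\times\p^1$ such that the pullback of $\sG$ is a Fano foliation of index $j-k$ and degree $t+k$.
\end{prop}

\begin{proof}
Write $K_\sG\sim kH+D$, where $H$ is the pullback of a point of $\p^1$ and $D$ comes from $T$. Fix an ample divisor $A_1$ on $T$. Choose an ample divisor $A_0$ such that $A_2:=kA_0-D-(j-1)A_1$ is ample. Set
\[
\sK:=\sO_T(A_0)^{\oplus2},\qquad\sV:=\sO_T(A_1)^{\oplus(j-1)}\oplus\sO_T(A_2),\qquad X:=\p_T(\sK\oplus\sV).
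\]
The tautological class $L$ of $X$ is ample. The projection $X\map\p_T(\sK)=T\times\p^1$ is a smooth morphism outside $\p_T(\sV)$, which has codimension $2$. Its relative tangent bundle is $\sV^*\otimes\sO_X(L)$, and it pulls $H$ back to $L-A_0$. So the pullback $\sF$ of $\sG$ satisfies
\[
-K_\sF\sim jL-c_1(\sV)-k(L-A_0)-D\sim(j-k)L .
\]
Since $L$ has degree $1$ on lines in the fibers, the index of $\sF$ is $j-k$. Its rank is $t+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\sF$ be a Fano pullback of $\sG$. It is not algebraically integrable, so it is not a pencil of hyperplanes in $\p^n$, and $d_\sF\ge1$ by \cite{ADK08}. Theorem~\ref{thm:structure} gives $\delta(\sG)\le\delta(\sF)\le d_\sF-1$. This is the lower bound.

For the upper bounds we may assume that $\delta(\sG)$ is finite. Let $Y$ be the manifold carrying $\sG$, and let $e:T\times\p^1\map Y$ compute $\delta(\sG)$, with $T$ smooth and projective. The map $e$ is nonconstant on a general curve $\{t\}\times\p^1$. So it remains dominant when $T$ is replaced by a general complete intersection of dimension $m-1$. This replacement does not increase the number of tangencies, and we may assume that $\dim T=m-1$. If $\delta(\sG)\ge1$, we apply Proposition~\ref{prop:construction} to $e^{-1}\sG$, with $t=m-1$ and $k=\delta(\sG)$.

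If $\delta(\sG)=0$, we first pull back by the double cover of $T\times\p^1$ branched along $T\times\{z_1,z_2\}$, with $z_1$ and $z_2$ general. These two divisors are not invariant, because $e^{-1}\sG$ is not algebraically integrable. So the pullback of the defining form does not vanish along the ramification divisor. The new normal class has degree $4$ on the fibers, and Proposition~\ref{prop:construction} applies with $k=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:projective}}

The next lemma is in substance due to Loray, Pereira and Touzet (\cite{LPT20}), who introduced the deformation of free curves along leaves for this purpose. We include a proof of the form that we need.

\begin{lemma}\label{lem:LPT}
Let $\sG$ be a purely transcendental foliation of codimension $1$ and rank $t\ge1$ on a projective manifold $Y$. Suppose that there is a nonconstant free morphism $g:\p^1\to Y$ with $K_\sG\cdot g<t$. Then $\sG$ is transversely projective.
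\end{lemma}

\begin{proof}
Let $V$ be the free family of $g$, and set $K:=\C(V)$. We may assume that $g$ is general in $V$. It is not tangent to $\sG$, so the pullback of $\sG$ to $V\times\p^1$ is defined by a form $\Omega=dz-\theta$, where $\theta:\Der(K/\C)\to K(z)$ is $K$-linear. By \ref{transverse}, it suffices to show that this pullback is transversely projective, possibly after a finite extension of $K$.

We let derivations of $K$ act on $K(z)\subset K((z))$ through the coefficients, and set $\tilde u:=u+\theta(u)\partial_z$. Integrability says that $u\mapsto\tilde u$ preserves brackets, that is,
\begin{equation}\label{eq:MC}
\theta([u,w])=u(\theta(w))-w(\theta(u))+\theta(u)\,\partial_z\theta(w)-\theta(w)\,\partial_z\theta(u).
\end{equation}

\medskip
\noindent{\bf Step 1:} We construct a nonzero space $\mathfrak h$ of vector fields on $\p^1_K$.

Let $\sT:=\ker\theta$, and let $k\subset K$ be the subfield annihilated by $\sT$. The fiber of $\sT$ at $g$ is $H^0(\p^1,g^*\sG)$. It is nonzero, because $\chi(g^*\sG)=t-K_\sG\cdot g>0$.

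If $\sT$ were equal to $\Der(K/k)$, then it would have algebraic leaves of positive dimension. Evaluating such a leaf at a general $z\in\p^1$ would give a positive dimensional subvariety tangent to $\sG$ through a general point of $Y$. This is impossible. So the finite dimensional $K$-vector space
\[
\mathfrak h:=\theta\big(\Der(K/k)\big)\,\partial_z
\]
is nonzero.

\medskip
\noindent{\bf Step 2:} We show that $\mathfrak h$ is a Lie algebra, and that $[\tilde u,\mathfrak h]\subset\mathfrak h$ for all $u$.

For $v\in\sT$, equation \eqref{eq:MC} reads $\theta([v,u])=v(\theta(u))$. So the spaces $\theta(\Der(K/\C))$ and $\theta(\Der(K/k))$ are stable under $\sT$. Take the reduced echelon basis of either space with respect to the powers of $z$ in $K((z))$. Applying $v$ to a basis element gives an element of the space whose pivot coefficients all vanish, hence zero. Thus both spaces have bases in $k((z))$. In particular, the derivations $u$ with $\theta(u)\in k((z))$ span $\Der(K/\C)$ over $K$.

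Let $u$ be such a derivation. Then $[\sT,u]\subset\sT$, and so $u(k)\subset k$. For $w\in\Der(K/k)$ we get $[u,w]\in\Der(K/k)$ and $w(\theta(u))=0$. By \eqref{eq:MC},
\[
[\tilde u,\theta(w)\partial_z]=\theta([u,w])\,\partial_z\in\mathfrak h .
\]
The left hand side is $K$-linear in $u$, so $[\tilde u,\mathfrak h]\subset\mathfrak h$ for all $u$. Finally, choose $w_i\in\Der(K/k)$ such that the fields $\theta(w_i)\partial_z$ form a basis of $\mathfrak h$ and $\theta(w_i)\in k((z))$. Then $[\theta(w_i)\partial_z,\theta(w_j)\partial_z]=[\tilde w_i,\theta(w_j)\partial_z]\in\mathfrak h$.

\medskip
\noindent{\bf Step 3:} We construct the transverse structure.

By Lie's classification of finite dimensional algebras of vector fields in one variable, $\mathfrak h$ has dimension $1$, or is nonabelian of dimension $2$, or is a form of $\mathfrak{sl}_2$.

In the first two cases, $\mathfrak h$ or $[\mathfrak h,\mathfrak h]$ is a line $K\phi\,\partial_z$ preserved by all the $\tilde u$. Write $[\tilde u,\phi\partial_z]=\lambda(u)\,\phi\partial_z$. Then $\lambda$ is a rational $1$-form on $V$, and it is closed because $u\mapsto\tilde u$ preserves brackets. The form $\omega_0:=\Omega/\phi$ satisfies $d\omega_0=\omega_0\wedge\lambda$. So we may take $\omega_1=\lambda$ and $\omega_2=0$ in \ref{transverse}.

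In the third case, after a finite extension of $K$, the algebra $\mathfrak h$ has a basis $\xi,x\xi,x^2\xi$, with $x\in K(z)$ and $\xi(x)=1$. We have
\[
\tilde u(x)\,\xi=[\tilde u,x\xi]-x[\tilde u,\xi],\qquad 2x\,\tilde u(x)\,\xi=[\tilde u,x^2\xi]-x^2[\tilde u,\xi].
\]
Let $c$ be the coefficient of $x^2\xi$ in $[\tilde u,\xi]$. By the first identity, $\tilde u(x)$ is a polynomial in $K[x]$ of degree at most $3$, with cubic coefficient $-c$. The second identity then gives $2c=c$. So $\tilde u(x)$ has degree at most $2$ for every $u$. The foliation is therefore the pullback of a Riccati foliation by the map $z\mapsto x$, and is transversely projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $t$ be the rank of the transcendental part $\sG$ of $\sF$. Then $r^a_\sF-\iota_\sF=d-t$. By Theorem~\ref{thm:curves}(1) and Lemma~\ref{lem:KG}, a smooth model $Y$ carries a nonconstant free morphism $g$ with $K_\sG\cdot g\le d-t$. If $t>d/2$, then $\sG$ is transversely projective by Lemma~\ref{lem:LPT}, and hence so is $\sF$.
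\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Here $d_\sF\le3$. If $\sF$ is not transversely projective, then it is not algebraically integrable, and its transcendental part has rank $1$ by Theorem~\ref{thm:projective}. Both assertions now follow from Theorem~\ref{thm:exact}.
\end{proof}

\end{document}
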